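\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\simplex}{\overline\nabla_{\infty}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Dual processes for all polynomial diffusions on the infinite ordered simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{.8\textwidth}
\footnotesize\noindent
The two-parameter Poisson--Dirichlet diffusion is known to be dual to a death process on integer partitions. We find all diffusions on the infinite ordered simplex that are dual, through polynomials, to a chain along which the degree never increases. They form a four-dimensional cone. Besides the time scale and the parameters $\alpha$ and $\theta$, there is exactly one more parameter $\beta$, which measures a singular interaction between frequencies and can have either sign. For the entire cone we give an explicit dual death process, in which $\beta$ affects only a killing rate. The known duality through sampling probabilities extends to $\beta\ge0$ and no further, and it is of pure-death type only for the two-parameter diffusion. For $\beta\ge0$ we also derive the transition density, as a mixture whose weights still come from the block-counting process of Kingman's coalescent.
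\end{minipage}
\end{center}

\section{Introduction}

Petrov's two-parameter diffusion \cite{P09}, which for $\alpha=0$ is the neutral model of Ethier and Kurtz \cite{EK81}, lives on the compact space
\[
\simplex=\Big\{x\in[0,1]^\infty:\ x_1\ge x_2\ge\cdots,\ \sum_i x_i\le1\Big\}.
\]
For $0\le\alpha<1$ and $\theta>-\alpha$, its generator $L_{\alpha,\theta}$ is the case $\sigma=1$, $\beta=0$ of
\begin{equation}\label{gen}
\begin{aligned}
L&=\frac\sigma2\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_j-\frac12\sum_i(\theta x_i+\alpha)\partial_i+\beta J,\\
J&=\sum_{i<j}\frac{x_ix_j}{x_i-x_j}(\partial_i-\partial_j).
\end{aligned}
\end{equation}
These operators act on polynomials in the power sums $\varphi_k=\sum_ix_i^k$, $k\ge2$, in the way specified in Section \ref{sec:prel}. The two-parameter diffusion is reversible with respect to the Poisson--Dirichlet law $\mathrm{PD}_{\alpha,\theta}$.

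A Markov process $X$ is dual to a chain $S$ through the functions $h_s$ if
\begin{equation}\label{duality}
\E_x[h_s(X_t)]=\E_s[h_{S_t}(x)]\qquad\text{for all }x,\ s\text{ and }t\ge0.
\end{equation}
Griffiths, Ruggiero, Span\`o and Zhou \cite[Theorem 3.3]{GRSZ} proved \eqref{duality} for the two-parameter diffusion. Their duality functions are the sampling probabilities of integer partitions, divided by their stationary means. Their dual deletes a uniformly chosen item from a partition of $n\ge2$ at rate $n(n-1+\theta)/2$. From it they obtained a probabilistic derivation of the transition density. Exact inference for the model was then developed in \cite{DRS25}, and a general theory of the up-down chains behind such diffusions in \cite{FR25}. Zhou and Zhou \cite{ZZ26} proved the analogous duality on the Thoma simplex for every Jack parameter. They also gave a converse: once the deletion rule and the death rates are prescribed, the normalizing law must be a $z$-measure. Other relatives of the two-parameter diffusion are constructed in \cite{FRSW22,CR26,FS26}.

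This paper determines how far the duality of \cite{GRSZ} extends among diffusions on $\simplex$, when neither the generator nor the dual is prescribed. We show that a diffusion is dual, through polynomials, to a chain along which the degree never increases if and only if its generator is \eqref{gen} with
\begin{equation}\label{cone}
0\le\alpha\le\sigma,\qquad\theta\ge-\alpha,\qquad\beta\ge\alpha-\sigma
\end{equation}
(Theorem \ref{thm:class}). Every point of this cone gives a diffusion. The frequencies repel each other if $\beta>0$ and attract each other if $\beta<0$.

We find two duals. The first (Theorem \ref{thm:dual}) is a death process with explicit rates and is valid on the whole cone. Its duality function is the probability that none of several independent samples contains a repeated type. Even for $\beta=0$ it differs from the dual in \cite{GRSZ}. The second (Theorem \ref{thm:sampling}) uses normalized sampling probabilities and contains the theorem of \cite{GRSZ} as the case $\beta=0$. Apart from degenerate boundary cases, it exists exactly when $\beta\ge0$. As a consequence, the two-parameter diffusions are the only nonconstant diffusions whose sampling probabilities have a pure-death dual, whatever its rates and deletion rule (Corollary \ref{cor:converse}).

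Polynomial diffusions have been characterized on the finite unit simplex in \cite{FL16} and studied on spaces of probability measures in \cite{CLS19}. Those works treat labelled frequencies, for which the coefficients must be polynomials, so $J$ cannot appear. We borrow from \cite{FL16} and \cite{BOZ21} the principle that tangency to the boundary, together with a degree bound, constrains the covariance. The operator $J$ itself is classical. It is essentially the first-order part of the operator that defines Jack polynomials \cite{S89}, and its flow acts by a multiplier sequence in the sense of P\'olya and Schur \cite{PS14}. The same drift occurs, with a different noise and no constraint on the total mass, in the random matrix dynamics of Assiotis and Mirsajjadi \cite{AM24}. Elementary symmetric polynomials were used to handle such singular drifts in \cite{GM14}. To our knowledge, the diffusions \eqref{gen} with $\sigma>0$ and $\beta\ne0$ have not been constructed before.

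Section \ref{sec:prel} fixes the notation. Section \ref{sec:dual} constructs the diffusions and their two duals, and Section \ref{sec:class} shows that there are no other diffusions with such a dual. Section \ref{sec:trans} derives the transition density for $\beta\ge0$. One computation is deferred to the Appendix.

\section{Preliminaries}\label{sec:prel}

Let $\Gamma_n$ be the set of integer partitions $\eta=(\eta_1\ge\cdots\ge\eta_d)$ of size $|\eta|=n$, and let $\Gamma=\bigcup_{n\ge1}\Gamma_n$. We write $e_i$ for the $i$th unit vector, and identify a vector such as $\eta-e_i$ with the partition formed by its positive entries. On $\nabla_\infty=\{x\in\simplex:\sum_ix_i=1\}$ put
\[
P_\eta(x)=\sum_{i_1,\dots,i_d\text{ distinct}}x_{i_1}^{\eta_1}\cdots x_{i_d}^{\eta_d},
\]
and extend $P_\eta$ to $\simplex$ by continuity. Thus $P_{(k)}=\varphi_k$, with the convention $\varphi_1=1$. If $N_\eta$ is the number of set partitions of $\{1,\dots,n\}$ with block sizes $\eta$, then $\vec P_\eta=N_\eta P_\eta$ is the probability that a sample of size $n$ has type configuration $\eta$. Let $\mathcal H(\omega|\eta)$ be the probability that $|\omega|$ items drawn without replacement from $\eta$ have configuration $\omega$. Then
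\begin{equation}\label{consistency}
\vec P_\omega=\sum_{\eta\in\Gamma_n}\vec P_\eta\,\mathcal H(\omega|\eta),\qquad n\ge|\omega|.
\end{equation}

We use the following standard facts; see \cite[Section 2]{P09}. The functions $\varphi_2,\varphi_3,\dots$ are continuous and algebraically independent, and they separate points. The algebra $\A$ that they generate is the algebra of symmetric functions with the first power sum set to one, and it is dense in $C(\simplex)$. Give $\varphi_k$ degree $k$, and let $\A_n$ consist of the elements of degree at most $n$. Then $\{P_\eta:\eta\in\Gamma_n\}$ is a basis of $\A_n$. By Kingman's theorem \cite{K78}, a linear functional on $\A$ that sends $1$ to $1$ and is nonnegative on every $P_\eta$ is integration against a probability measure on $\simplex$.

Let $\Delta_k=\{x\in[0,1]^k:\sum_ix_i=1\}$, mapped into $\simplex$ by ranking the coordinates. The union of these images is dense, so identities and inequalities in $\A$ can be checked on the sets $\Delta_k$.

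We need a second basis. Let $Q_m=P_{(1,\dots,1)}$, with $m$ ones, be the probability that a sample of size $m$ has no repeated type, with $Q_0=Q_1=1$. Then $\eps_m=Q_m/m!$ is the $m$th elementary symmetric function, and
\begin{equation}\label{gf}
\sum_{m\ge0}\eps_mz^m=\exp\Big(z+\sum_{r\ge2}\frac{(-1)^{r-1}}{r}\varphi_rz^r\Big).
\end{equation}
Hence $\A$ is also the polynomial algebra in $\eps_2,\eps_3,\dots$, where $\eps_m$ has degree $m$. Let $\Xi$ be the set of partitions with no part equal to one, including $\emptyset$, and put $Q_\xi=\prod_iQ_{\xi_i}$. The functions $Q_\xi$ with $\xi\in\Xi$ and $|\xi|\le n$ form a basis of $\A_n$.

For a linear operator $L$ on $\A$, write $\B(F,G)=L(FG)-FLG-GLF$. We say that $L$ obeys the chain rule if, for every polynomial $\Phi$,
\begin{equation}\label{chain}
L\Phi(F_1,\dots,F_r)=\sum_i(\partial_i\Phi)\,LF_i+\frac12\sum_{i,j}(\partial_i\partial_j\Phi)\,\B(F_i,F_j).
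\end{equation}
As in \cite{EK81,P09}, the expression \eqref{gen} is applied to polynomials in the $\varphi_k$ on $\nabla_\infty$, and the result is extended by continuity. Equivalently, \eqref{gen} is the operator that obeys \eqref{chain} and satisfies, for $k,l\ge2$,
\begin{equation}\label{onphi}
\begin{aligned}
\B(\varphi_k,\varphi_l)&=\sigma kl(\varphi_{k+l-1}-\varphi_k\varphi_l),\\
L\varphi_k&=\frac k2\big(\sigma(k-1)-\alpha\big)\varphi_{k-1}-\lambda_k\varphi_k+\frac{\beta k}2\sum_{r=1}^{k-1}(\varphi_r\varphi_{k-r}-\varphi_k),
\end{aligned}
\end{equation}
where
\[
\lambda_k=\frac k2\big(\sigma(k-1)+\theta\big).
\]
It preserves every $\A_n$.

All Markov processes on $\simplex$ are time-homogeneous and conservative, and can start at any point. A \emph{diffusion} is one whose paths are continuous. A Markov process is \emph{polynomial}, with generator $L$, if $L$ preserves every $\A_n$ and $\E_x[F(X_t)]=e^{tL}F(x)$ for all $F\in\A$. The generator then determines the transition function.

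A \emph{graded dual} of $X$ is a continuous-time Markov chain $S$ satisfying \eqref{duality}, with the following properties. Each state $s$ has a size $|s|\in\{0,1,\dots\}$, there are finitely many states of each size, and the size never increases. For every $n\ge1$, the functions $h_s$ with $|s|\le n$ span $\A_n$. The chain may be killed, and we set $h_\dagger=0$ at the cemetery state $\dagger$. The dual in \cite{GRSZ} is graded.

\begin{lemma}\label{lem:basic}
If $X$ has a graded dual with rate matrix $R$, then $X$ is polynomial and $Lh_s=\sum_{s'}R(s,s')h_{s'}$. Conversely, let $X$ be polynomial, and let $R$ be the rate matrix of a chain that can reach only finitely many states from each state. If this identity holds for functions $h_s\in\A$, then so does \eqref{duality}.
\end{lemma}

\begin{proof}
By \eqref{duality}, the semigroup of $X$ preserves the finite-dimensional space $\A_n$ and is continuous on it. It is therefore of the form $e^{tL}$, and the identity follows by differentiation at $t=0$. For the converse, both sides of \eqref{duality} solve the finite linear system $f'=Rf$ with the same initial value.
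\end{proof}

\section{The dual processes}\label{sec:dual}

In this section $L$ is the operator \eqref{gen}. We first compute it in the two bases. For $m,n\ge2$ let
\begin{equation}\label{uv}
u_m=\frac m2\big((\sigma+\beta)(m-1)+\theta\big),\qquad v_m=\frac m2\big(\alpha(m-1)+\theta\big),
\end{equation}
and
\[
p_{m,n}(q)=\frac{\binom{m+n-2}{q}-\binom{m+n-2}{q-1}}{\binom{m+n-2}{m-1}},\qquad0\le q<m\wedge n.
\]
The numbers $p_{m,n}(q)$ are positive, and their sum over $q$ telescopes to one.

\begin{lemma}\label{lem:action}
Let $\eta\in\Gamma$ have $d$ parts and size $|\eta|\ge2$, and set $\eta_{d+1}=0$. Then
\begin{align}
LP_\eta={}&\frac12\sum_{i:\eta_i>1}\eta_i\big(\sigma(\eta_i-1)-\alpha\big)P_{\eta-e_i}+\frac12\big(\theta+(d-1)\alpha\big)\sum_{i:\eta_i=1}P_{\eta-e_i}\label{LP}\\
&-\lambda_{|\eta|}P_\eta+\beta JP_\eta,\notag\\
JP_\eta={}&\sum_{1\le i<j\le d+1}\Big(\frac{\eta_i-\eta_j}2\sum_{0<r<\eta_i-\eta_j}P_{\eta-re_i+re_j}-\eta_jP_\eta\Big).\label{JP}
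\end{align}
Moreover, for $m,n\ge2$,
\begin{align}
LQ_m&=v_mQ_{m-1}-u_mQ_m,\label{LQ}\\
\B(Q_m,Q_n)&=\sigma mn\sum_{0\le q<m\wedge n}p_{m,n}(q)\,\big(Q_{m+n-1-q}Q_q-Q_mQ_n\big).\label{BQ}
\end{align}
\end{lemma}

The proof is in the Appendix. When \eqref{cone} holds and $\beta\ge0$, formulas \eqref{LP} and \eqref{JP} take the form
\begin{equation}\label{positive}
LP_\eta=\sum_{\omega\ne\eta,\ |\omega|\le|\eta|}b(\eta,\omega)P_\omega-c(\eta)P_\eta,\qquad b(\eta,\omega)\ge0.
\end{equation}
In that case existence of the process will follow from Kingman's theorem. Attraction requires a separate argument.

\begin{proposition}\label{prop:exist}
If \eqref{cone} holds, there is a polynomial Feller diffusion on $\simplex$ with generator \eqref{gen}.
\end{proposition}

\begin{proof}
Write $L=L^++(\sigma-\alpha)L^\circ$, where the parameters $(\sigma,\alpha,\theta,\beta)$ of $L^+$ are $(\alpha,\alpha,\theta,\sigma+\beta-\alpha)$ and those of $L^\circ$ are $(1,0,0,-1)$. We show that $e^{tL^+}$ and $e^{tL^\circ}$ preserve nonnegativity on each $\A_n$.

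The operator $L^+$ has the form \eqref{positive}, so $e^{tL^+}P_\eta$ is a nonnegative combination of the $P_\omega$. By Kingman's theorem, $F\mapsto e^{tL^+}F(x)$ is integration against a probability measure.

On $\Delta_k$ we have
\[
L^\circ F=\sum_{i<j\le k}x_ix_j\Big[\frac12(\partial_i-\partial_j)^2F-\frac{(\partial_i-\partial_j)F}{x_i-x_j}\Big].
\]
Each bracket is a polynomial because $F$ is symmetric. Let $x$ minimize $F$ on $\Delta_k$, and consider a pair with $x_ix_j>0$. The function $\phi(s)=F(x+se_i-se_j)$ has a local minimum at zero. If $x_i\ne x_j$, the bracket equals $\phi''(0)/2\ge0$. If $x_i=x_j$, it equals $\phi''(0)/2-\lim_{s\to0}\phi'(s)/(2s)=0$. Hence $L^\circ F(x)\ge0$.

It follows that if $F-hL^\circ F\ge0$ with $h>0$, then $F\ge0$ on every $\Delta_k$, and so on $\simplex$. Thus $(I-hL^\circ)^{-1}$ preserves nonnegativity on $\A_n$ for small $h$, and so does $e^{tL^\circ}=\lim_{r\to\infty}(I-tL^\circ/r)^{-r}$.

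By the Lie product formula in $\A_n$, the operator $e^{tL}$ preserves nonnegativity. It also fixes the constants, so it extends to a Feller semigroup on $C(\simplex)$. For $F\in\A$, the chain rule gives $L[(F-F(x))^4](x)=0$, while $L^2[(F-F(x))^4]$ is bounded uniformly in $x$. Therefore $\E_x[(F(X_t)-F(x))^4]\le C_Ft^2$ for all $x$ and $t$. By the Markov property and Kolmogorov's criterion, every $\varphi_k(X_t)$ is continuous along the c\`adl\`ag version of $X$. These functions separate the points of a compact space, so $X$ is continuous.
\end{proof}

Define a chain $\Z$ on $\Xi\cup\{\dagger\}$ by the following transitions from a state $\xi$. Parts equal to zero or one are discarded after each jump.
\begin{itemize}
\item[(Z1)] Each part, of size $m$ say, is replaced by $m-1$ at rate $\frac m2(\theta+(m-1)\alpha)$.
\item[(Z2)] Each unordered pair of parts, of sizes $m$ and $n$, is replaced at rate $\sigma mn$ by the pair $m+n-1-q$ and $q$, where $q$ has law $p_{m,n}$.
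\item[(Z3)] The chain is killed at rate $(\sigma+\beta-\alpha)\sum_i\binom{\xi_i}2$.
\end{itemize}
Under \eqref{cone} these rates are nonnegative. Both (Z1) and (Z2) strictly decrease the size, and $\emptyset$ is absorbing.

\begin{theorem}\label{thm:dual}
Assume \eqref{cone}, and let $X$ be the diffusion with generator \eqref{gen}. Then, with $Q_\dagger=0$,
\[
\E_x[Q_\xi(X_t)]=\E_\xi[Q_{\Z_t}(x)],\qquad x\in\simplex,\quad\xi\in\Xi,\quad t\ge0.
\]
The eigenvalues of $-L$ on $\A_n$, counted with algebraic multiplicity, are
\begin{equation}\label{spectrum}
\lambda_{|\xi|}+\beta\sum_i\binom{\xi_i}2,\qquad\xi\in\Xi,\quad|\xi|\le n.
\end{equation}
\end{theorem}

\begin{proof}
By the chain rule,
\[
LQ_\xi=\sum_i(LQ_{\xi_i})\prod_{l\ne i}Q_{\xi_l}+\sum_{i<j}\B(Q_{\xi_i},Q_{\xi_j})\prod_{l\ne i,j}Q_{\xi_l}.
\]
We can rewrite \eqref{LQ} as
\[
LQ_m=v_m(Q_{m-1}-Q_m)-(\sigma+\beta-\alpha)\binom m2Q_m,
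\]
so the first sum accounts for (Z1) and (Z3). By \eqref{BQ}, the second accounts for (Z2). Lemma \ref{lem:basic} now gives the duality.

The matrix of $L$ in the basis $(Q_\xi)$ is triangular. Its diagonal entry at $\xi$ is minus the total jump rate $\sum_iu_{\xi_i}+\sigma\sum_{i<j}\xi_i\xi_j$, and this rate equals \eqref{spectrum}.
\end{proof}

Call parameters in the cone \emph{nondegenerate} if $\theta>-\alpha$ and $\beta>\alpha-\sigma$. For $\sigma=1$ and $\beta=0$ this is the usual range of $(\alpha,\theta)$. For $\sigma=1$ and $\beta>0$ it also includes $\alpha=1$.

\begin{proposition}\label{prop:stat}
For nondegenerate parameters, $X$ has a unique stationary law $\mu$, and $X_t$ converges to $\mu$ in distribution from every starting point. The moment $\E_\mu[Q_\xi]$ is the probability that $\Z$, started at $\xi$, is never killed. In particular,
\begin{equation}\label{wm}
w_m:=\E_\mu[Q_m]=\prod_{j=1}^{m-1}\frac{\theta+j\alpha}{\theta+j(\sigma+\beta)}.
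\end{equation}
Moreover $\mu(\nabla_\infty)=1$. If $\sigma>0$, then $\mu$ is reversible if and only if $\beta=0$.
\end{proposition}

\begin{proof}
Put $\rho=\sigma+\beta$, so that $\rho>\alpha\ge0$ and $u_m\ge u_2=\theta+\rho>0$. The chain $\Z$ therefore ends in $\emptyset$ or in $\dagger$. By Theorem \ref{thm:dual}, $\E_x[Q_\xi(X_t)]$ converges, uniformly in $x$, to the probability of ending in $\emptyset$. Compactness and the Feller property give the assertions up to \eqref{wm}, whose right side is $\prod_{j=2}^mv_j/u_j$.

To prove $\mu(\nabla_\infty)=1$ we adapt an argument of Ethier \cite{E14}. Let $\gamma=1-\sum_ix_i$ and $\nu_x=\gamma\delta_0+\sum_ix_i\delta_{x_i}$. Let $f$ be a polynomial with $f(0)=f'(0)=0$, and let $F(x)=\sum_if(x_i)$. Then \eqref{onphi} reads
\begin{align*}
2LF(x)={}&\int\Big[(\sigma-\rho s)f''(s)-(\alpha+\theta s)\frac{f'(s)}s\Big]\nu_x(ds)\\
&+\beta\iint\frac{f'(s)-f'(r)}{s-r}\,\nu_x(ds)\,\nu_x(dr).
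\end{align*}
Take $f''(s)=(1-s)^k$ and let $k\to\infty$. The right side converges boundedly to $(\sigma-\alpha)\gamma+\beta\gamma^2$, which is at least $(\rho-\alpha)\gamma^2$. Since $\E_\mu[LF]=0$, we get $\gamma=0$ almost surely under $\mu$.

If $\beta=0$, then $L=\sigma L_{\alpha/\sigma,\theta/\sigma}$, which is reversible by \cite{P09}. Conversely, let $\sigma>0$ and suppose that $\mu$ is reversible. Then
\[
\tfrac12\E_\mu[\B(Q_2,Q_m)]=-\E_\mu[Q_mLQ_2]=-\E_\mu[Q_2LQ_m].
\]
Let $C_m$ be the covariance of $Q_2$ and $Q_m$ under $\mu$. By \eqref{LQ}, the last two expressions are $u_2C_m$ and $u_mC_m-v_mC_{m-1}$. By \eqref{BQ},
\[
\tfrac12\B(Q_2,Q_m)=\sigma\big(Q_{m+1}+(m-1)Q_m-mQ_2Q_m\big).
\]
The first equality and \eqref{wm} therefore give
\[
C_m=\frac{\sigma\rho(\rho-\alpha)}{\theta+\rho}\cdot\frac{m(m-1)\,w_m}{(\theta+m\rho)(\theta+\rho+m\sigma)}.
\]
The second equality gives $(u_3-u_2)C_3=v_3C_2$. Substituting, and using $v_3w_2=u_3w_3$, we obtain
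\[
(\theta+4\rho)(\theta+\rho+2\sigma)=(\theta+3\rho)(\theta+\rho+3\sigma).
\]
This says $(\rho-\sigma)(\theta+\rho)=0$, so $\beta=0$.
\end{proof}

We turn to duality functions of the kind used in \cite{GRSZ}. A \emph{sampling dual} is a graded dual on $\Gamma$, without killing, whose duality functions are $P_\eta/w(\eta)$ for some constants $w(\eta)>0$. The choice of stationary moments for these constants follows \cite{BEG00,GRSZ}.

\begin{theorem}\label{thm:sampling}
Assume \eqref{cone} and $L\ne0$. Then $X$ has a sampling dual if and only if the parameters are nondegenerate and $\beta\ge0$. In that case $\E_\mu[P_\eta]>0$ for every $\eta$, and
\[
\E_x[g_\eta(X_t)]=\E_\eta[g_{\D_t}(x)],\qquad g_\eta=\frac{P_\eta}{\E_\mu[P_\eta]},
\]
where $\D$ is absorbed at $(1)$ and otherwise jumps from $\eta$ to $\omega$ at rate
\begin{equation}\label{rates}
b(\eta,\omega)\,\frac{\E_\mu[P_\omega]}{\E_\mu[P_\eta]},
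\end{equation}
with $b$ as in \eqref{positive}. A sampling dual whose size decreases at every jump exists if and only if, in addition, $\beta=0$.
\end{theorem}

\begin{proof}
Suppose that the parameters are nondegenerate and $\beta\ge0$. Every $\eta$ is joined to $(1)$ by a path along which $b>0$. Indeed, a part larger than one can be shortened if $\sigma>\alpha$. If $\sigma=\alpha$, then $\beta>0$ and the part can be split, by taking $j=d+1$ in \eqref{JP}. When $d\ge2$, a singleton can be removed because $\theta+(d-1)\alpha>0$.

Integrating \eqref{positive} gives
\[
c(\eta)\E_\mu[P_\eta]=\sum_\omega b(\eta,\omega)\E_\mu[P_\omega].
\]
By induction along such a path, $\E_\mu[P_\eta]>0$. The same identity shows that the rates \eqref{rates} sum to $c(\eta)$. Dividing \eqref{positive} by $\E_\mu[P_\eta]$ and applying Lemma \ref{lem:basic} gives the duality. If $\beta=0$, every jump decreases the size.

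Conversely, suppose that a sampling dual exists. By Lemma \ref{lem:basic}, $LP_{(4)}$ is a multiple of $P_{(4)}$ plus a nonnegative combination of functions $P_\omega$ with $|\omega|\le4$. By \eqref{consistency}, its coefficient on $P_{(2,2)}$ in the basis indexed by $\Gamma_4$ is nonnegative. On the other hand,
\[
LP_{(4)}=2(3\sigma-\alpha)\big(P_{(4)}+P_{(3,1)}\big)-\lambda_4P_{(4)}+\beta\big(4P_{(3,1)}+2P_{(2,2)}\big).
\]
Hence $\beta\ge0$. If every jump decreases the size, then $L\varphi_4\in\mathbb R\varphi_4+\A_3$. The coefficient of $\varphi_2^2$ in $L\varphi_4$ is $2\beta$, so in that case $\beta=0$.

It remains to prove nondegeneracy. If $x$ has infinitely many positive coordinates, then every $P_\omega(x)$ is positive. Since the dual is not killed, $\E_x[P_\eta(X_t)]$ stays bounded away from zero as $t\to\infty$. Thus no $P_\eta$ is an eigenfunction of $L$ with a negative eigenvalue. Now
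\[
LP_{(1,1)}=(\theta+\alpha)-u_2P_{(1,1)},\qquad LP_{(2)}=(\sigma+\beta-\alpha)-u_2P_{(2)},
\]
and $u_2$ is the sum of the two nonnegative constant terms. So these terms are both positive or both zero. If both are zero, then $\beta\ge0$ and $\alpha\le\sigma$ force $\beta=0$ and $\sigma=\alpha=-\theta$. Here $\sigma>0$ because $L\ne0$, and $LP_{(2,2)}=-4\sigma P_{(2,2)}$, a contradiction.
\end{proof}

For $\sigma=1$ and $\beta=0$, the moments in \eqref{rates} are given by the Ewens--Pitman formula \cite{Pit95}, and the rates become those of \cite[Theorem 3.3]{GRSZ}. For $\beta>0$ the dual has additional jumps, which move items from a group to a smaller group or to a new one.

\section{Diffusions that admit a dual}\label{sec:class}

We now prove that there are no further examples. In this section $X$ is an arbitrary polynomial diffusion on $\simplex$, and $L$ is its generator.

\begin{lemma}\label{lem:local}
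The operator $L$ obeys \eqref{chain}, and $\B(\cdot,\cdot)(x)$ is positive semidefinite for every $x$. If $F\in\A$ has a local minimum at $x$, then $LF(x)\ge0$ and $\B(F,G)(x)=0$ for all $G\in\A$.
\end{lemma}

\begin{proof}
The processes $F(X_t)-\int_0^tLF(X_s)\,ds$ are continuous martingales with covariations $\int_0^t\B(F,G)(X_s)\,ds$. It\^o's formula and the limit $t\downarrow0$ give the first sentence. If $x$ is a local minimum and $LF(x)<0$, stopping on leaving a small neighbourhood of $x$ gives a contradiction.

For every $C>0$, the function $F-C(F-F(x))^2$ also has a local minimum at $x$. Hence $LF(x)\ge C\B(F,F)(x)$ for all $C$, so $\B(F,F)(x)=0$. The Cauchy--Schwarz inequality gives the rest.
\end{proof}

\begin{lemma}\label{lem:cov}
There is $\sigma\ge0$ such that $\B$ is given by the first line of \eqref{onphi}.
\end{lemma}

\begin{proof}
Fix $k\ge3$. For $m>k$ the nonnegative function $\eps_m$ vanishes on $\Delta_k$, so $\B(\eps_m,\cdot)=0$ there. Writing $F_m=\partial F/\partial\eps_m$, we get
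\begin{equation}\label{Bface}
\B(F,G)=\sum_{m,n=2}^k\B(\eps_m,\eps_n)F_mG_n\qquad\text{on }\Delta_k.
\end{equation}
For $x\in\Delta_k$ define
\begin{align*}
\chi_x(z)&=\prod_{i=1}^k(z-x_i)=\sum_{m=0}^k(-1)^m\eps_m(x)z^{k-m},\\
K_x(z,z')&=\sum_{m,n=2}^k(-1)^{m+n}z^{k-m}(z')^{k-n}\,\B(\eps_m,\eps_n)(x).
\end{align*}
Where the $x_i$ are distinct, $\eps_2,\dots,\eps_k$ are local coordinates on the hyperplane $\sum_ix_i=1$, and
\[
\frac{\partial x_i}{\partial\eps_m}=\frac{(-1)^{m+1}x_i^{k-m}}{\chi_x'(x_i)}.
\]
At such points \eqref{Bface} becomes
\[
\B(F,G)=\sum_{i,j=1}^ka_{ij}\,\partial_iF\,\partial_jG,\qquad a_{ij}(x)=\frac{K_x(x_i,x_j)}{\chi_x'(x_i)\chi_x'(x_j)}.
\]
The matrix $(a_{ij})$ is positive semidefinite and its rows sum to zero. Since $\B(\eps_m,\eps_n)\in\A_{m+n}$, the numerator of $a_{ij}$ is a polynomial of degree at most $2k$ on the hyperplane. The denominator has degree $2k-2$.

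We claim that $a_{ij}$ has no poles. Let $x\in\Delta_k$ have positive coordinates, with $x_1=x_2$ and no other ties. Put
\[
f(z)=z^2\prod_{i=2}^k(z-x_i)^2,\qquad G(y)=\sum_if(y_i).
\]
Then $G\in\A$ is nonnegative on all of $\simplex$ and vanishes at $x$, so $\B(G,G)(x)=0$. For $y\in\Delta_k$ with distinct coordinates and $2\le m\le k$,
\[
G_m(y)=(-1)^{m+1}\sum_{i=1}^k\frac{f'(y_i)y_i^{k-m}}{\chi_y'(y_i)}=\frac{(-1)^{m+1}}{2\pi\mathrm i}\oint_{|z|=2}\frac{f'(z)z^{k-m}}{\chi_y(z)}\,dz.
\]
By continuity the integral formula also holds at $y=x$. The function $f'/\chi_x$ has exactly one pole, a simple one at $x_1$, with some residue $C\ne0$. Thus $G_m(x)=(-1)^{m+1}Cx_1^{k-m}$, and \eqref{Bface} gives
\[
0=\B(G,G)(x)=C^2K_x(x_1,x_1).
\]
The polynomial $x\mapsto K_x(x_1,x_1)$ is nonnegative on $\Delta_k$, so its gradient also vanishes at these interior points. It is therefore divisible by $(x_1-x_2)^2$. By symmetry, each $a_{ii}$ is a polynomial. Since $a_{ij}^2\le a_{ii}a_{jj}$, each $a_{ij}$ is bounded on $\Delta_k$. Its possible poles are hyperplanes that meet the interior of $\Delta_k$, so it has none. Hence $a_{ij}$ is a polynomial of degree at most two.

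If $x_i=0$, then $\eps_k(x)=0$. So $\B(\eps_k,\cdot)(x)=0$ and $K_x(0,\cdot)=0$. For $i\ne j$ it follows that $a_{ij}$ is divisible by $x_ix_j$. By the degree bound and symmetry, $a_{ij}=-\sigma_kx_ix_j$ for a constant $\sigma_k$. The row sums then give $a_{ij}=\sigma_kx_i(\delta_{ij}-x_j)$ for all $i,j$, and $\sigma_k\ge0$.

Finally, $\B(\varphi_2,\varphi_2)=4\sigma_k(\varphi_3-\varphi_2^2)$ on $\Delta_k$, and $\Delta_k$ contains a copy of $\Delta_3$. So $\sigma_k$ does not depend on $k$, and the result follows by density.
\end{proof}

\begin{lemma}\label{lem:drift}
With $\sigma$ as in Lemma \ref{lem:cov}, there are real numbers $\alpha,\theta,\beta$ for which \eqref{LQ} holds with the coefficients \eqref{uv}.
\end{lemma}

\begin{proof}
We first show that $LQ_m=v_mQ_{m-1}-u_mQ_m$ for some real numbers $u_m,v_m$. For $m=2$ this holds because $1$ and $Q_2$ span $\A_2$. Let $m\ge3$, and let $x\in\Delta_{m-2}$ have positive coordinates. Newton's inequality $\eps_{m-2}\eps_m\le\eps_{m-1}^2$ shows that $0\le\eps_m\le C\eps_{m-1}^2$ in a neighbourhood of $x$ in $\simplex$. Both functions vanish at $x$, so Lemma \ref{lem:local} gives
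\[
0\le L\eps_m(x)\le CL(\eps_{m-1}^2)(x)=C\B(\eps_{m-1},\eps_{m-1})(x)=0.
\]
Hence $L\eps_m$ vanishes on $\Delta_{m-2}$, where $\eps_2,\dots,\eps_{m-2}$ are algebraically independent. Every monomial of $L\eps_m$ therefore contains some $\eps_j$ with $j\ge m-1$. Its degree is at most $m$ and no generator has degree one, so the only possible monomials are $\eps_{m-1}$ and $\eps_m$.

To find how the coefficients depend on $m$, fix $s\in(0,1)$ and let $x=(s,0,0,\dots)$. Any $F\in\A$ is a polynomial in $y_1$ and the sums $\tau_r=\sum_{i\ge2}y_i^r$, $r\ge2$. Since $\tau_r\le y_2^{r-2}\tau_2$ and $\tau_2\le y_2$, as $y\to x$ we have
\[
F(y)=F(x)+c_1(F)(y_1-s)+c_2(F)(y_1-s)^2+c_3(F)\tau_2+o\big((y_1-s)^2+\tau_2\big),
\]
where $c_1,c_2,c_3$ are linear functionals. The function $G(y)=\sum_iy_i^2(y_i-s)^2$ belongs to $\A$, vanishes at $x$, and is at least $\frac{s^2}4((y_1-s)^2+\tau_2)$ near $x$. If all three $c_i(F)$ vanish, then $\delta G\pm F$ has a local minimum at $x$ for every $\delta>0$, and so $LF(x)=0$. Thus $F\mapsto LF(x)$ is a linear combination of $c_1,c_2,c_3$.

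By \eqref{gf},
\[
\sum_mQ_m(y)\frac{z^m}{m!}=(1+y_1z)e^{(1-y_1)z}\exp\Big(-\frac{\tau_2z^2}2+\frac{\tau_3z^3}3-\cdots\Big).
\]
Applied coefficientwise, $c_1,c_2,c_3$ send this series to $e^{(1-s)z}$ times
\[
-sz^2,\qquad\tfrac12(sz^3-z^2),\qquad-\tfrac12(z^2+sz^3),
\]
respectively. Consequently the sequence $\big((1-s)^{2-m}LQ_m(x)\big)_{m\ge2}$ lies in the space $V$ spanned by the sequences $m(m-1)$ and $m(m-1)(m-2)$. Since $Q_m(x)=(1-s)^{m-1}(1+(m-1)s)$, its $m$th term is
\[
(v_m-u_m)+(m-2)(v_m-u_m)\,s+(m-1)u_m\,s^2.
\]
This holds for all $s\in(0,1)$, so the coefficients of $1$, $s$ and $s^2$ each lie in $V$. The first two conditions make $u_m-v_m$ a constant multiple of $m(m-1)$. The third makes $u_m/m$ affine in $m$. Such sequences are exactly those of the form \eqref{uv}.
\end{proof}

\begin{theorem}\label{thm:class}
For a diffusion $X$ on $\simplex$, the following are equivalent.
\begin{itemize}
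\item[(i)] $X$ has a graded dual.
\item[(ii)] $X$ is polynomial.
\item[(iii)] $X$ is the diffusion with generator \eqref{gen}, for some parameters satisfying \eqref{cone}.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{lem:basic} shows that (i) implies (ii), and Theorem \ref{thm:dual} that (iii) implies (i). Assume (ii). An operator obeying the chain rule is determined by $\B$ and by its values on the $Q_m$. By Lemmas \ref{lem:cov} and \ref{lem:drift}, $L$ is therefore of the form \eqref{gen} with real parameters. It remains to prove \eqref{cone}.

At a point $x\in\Delta_{m-1}$ with positive coordinates, $Q_m$ attains its minimum value zero and $Q_{m-1}(x)>0$. So $v_m\ge0$ for every $m\ge2$, which means $\theta\ge-\alpha$ and $\alpha\ge0$.

At $x=(s,0,0,\dots)$ the function $P_{(2,2)}$ attains its minimum value zero. By \eqref{LP} and \eqref{JP},
\begin{align*}
0\le LP_{(2,2)}(x)&=2(\sigma-\alpha)P_{(2,1)}(x)+2\beta P_{(2,1,1)}(x)\\
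&=2s^2(1-s)\big(\sigma-\alpha+\beta(1-s)\big).
\end{align*}
Dividing by $2s^2(1-s)$ and letting $s\uparrow1$ and $s\downarrow0$ gives $\alpha\le\sigma$ and $\beta\ge\alpha-\sigma$.
\end{proof}

\begin{corollary}\label{cor:converse}
Let $X$ be a diffusion on $\simplex$ whose semigroup is not the identity. Each of the following conditions implies that $X$ is a two-parameter diffusion run at a constant speed.
\begin{itemize}
\item[(a)] $X$ has a sampling dual whose size decreases at every jump.
\item[(b)] $X$ is polynomial and reversible with respect to a probability measure of full support.
\end{itemize}
\end{corollary}

\begin{proof}
In both cases Theorem \ref{thm:class} applies, and it suffices to show that the parameters are nondegenerate and $\beta=0$. In case (a) this is Theorem \ref{thm:sampling}.

In case (b), call the measure $\mu$, so that $\E_\mu[\B(F,G)]=-2\E_\mu[FLG]$. If $\sigma=0$, taking $F=LG$ gives $L=0$. Hence $\sigma>0$. Then $\E_\mu[\B(Q_2,Q_2)]>0$, so $LQ_2\ne0$. As $0\le v_2\le u_2$, we get $u_2>0$. By full support $v_2/u_2=\E_\mu[Q_2]$ lies in $(0,1)$, which is nondegeneracy. Proposition \ref{prop:stat} gives $\beta=0$.
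\end{proof}

Continuity of the paths cannot be dropped. The process that is redrawn at rate one from an arbitrary law of full support satisfies both (a) and (b).

\section{Derivation of the transition density}\label{sec:trans}

In this section $\sigma=1$, $\beta\ge0$ and the parameters are nondegenerate, so $\lambda_n>0$ for $n\ge2$. Although the rates \eqref{rates} depend on the shape of the partition, the transition function is still governed by Kingman's coalescent.

Let $D$ be the death process that comes down from infinity, jumps from $n$ to $n-1$ at rate $\lambda_n$ for $n\ge2$, and is absorbed at one. Let $T_n$ be its hitting time of $n$, so that $T_n\downarrow0$. The probabilities $d_l(t)=\P(D_t=l)$ depend on $\theta$ alone. They are the weights in \cite[Proposition 5.3]{GRSZ}, and explicit series for them go back to \cite{G80,T84}.

Write $\mathbf P_n$ for the row vector $(\vec P_\eta)_{\eta\in\Gamma_n}$, and define the matrix $J_n$ by $J\mathbf P_n=\mathbf P_nJ_n$. Its off-diagonal entries are nonnegative by \eqref{JP}. Its rows sum to zero because the entries of $\mathbf P_n$ are linearly independent and sum to one. Thus $J_n$ is the rate matrix of a chain on $\Gamma_n$.

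Let $U_n$ be the transition matrix from $\Gamma_n$ to $\Gamma_{n+1}$ of Pitman's urn \cite{Pit95}. From a configuration $\omega$ with $d$ groups, the new ball joins group $i$ with probability $(\omega_i-\alpha)/(n+\theta)$ and starts a new group with probability $(\theta+d\alpha)/(n+\theta)$. Then
\begin{equation}\label{matrix}
L\mathbf P_n=\lambda_n(\mathbf P_{n-1}U_{n-1}-\mathbf P_n)+\beta\,\mathbf P_nJ_n,\qquad n\ge2.
\end{equation}
To see this, take a sample of size $n-1$, make one urn step, and insert the new ball at a uniformly random position. A given set partition with block sizes $\eta=(\eta_1,\dots,\eta_d)$ then has probability
\[
\sum_{i:\eta_i>1}\frac{\eta_i}n\,\frac{\eta_i-1-\alpha}{n-1+\theta}P_{\eta-e_i}+\sum_{i:\eta_i=1}\frac1n\,\frac{\theta+(d-1)\alpha}{n-1+\theta}P_{\eta-e_i}.
\]
Multiplying by $\lambda_nN_\eta$ and comparing with \eqref{LP} gives \eqref{matrix}.

Fix $t>0$. Given $D$, with $D_t=l$, and given an initial configuration $\omega\in\Gamma_l$, define partitions $Y_n\in\Gamma_n$ for $n\ge l$ as follows. Run the chain with rates $\beta J_l$ from $\omega$ for time $t-T_l$, and call the result $Y_l$. To pass from $Y_n$ to $Y_{n+1}$, make one urn step and then run the chain with rates $\beta J_{n+1}$ for time $T_n-T_{n+1}$.

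\begin{theorem}\label{thm:trans}
The sequence $Y_n/n$ converges almost surely in $\simplex$. Let $\Pi_{t,\omega}$ be the law of its limit when the initial configuration is $\omega$, conditionally on $D_t=|\omega|$. Then the transition function of $X$ is
\begin{equation}\label{mixture}
P(t,x,dy)=\sum_{l\ge1}d_l(t)\sum_{\omega\in\Gamma_l}\vec P_\omega(x)\,\Pi_{t,\omega}(dy).
\end{equation}
It has a density with respect to $\mu$, given by
\[
p(t,x,y)=\sum_{\omega\in\Gamma}g_\omega(x)\,\pi_t(\omega|y),\qquad\pi_t(\omega|y)=d_{|\omega|}(t)\,\E_\mu[\vec P_\omega]\,\frac{d\Pi_{t,\omega}}{d\mu}(y).
\]
For every $x$ and every Borel set $A$, $|P(t,x,A)-\mu(A)|\le1-d_1(t)$.
\end{theorem}

\begin{proof}
For $n\ge m$ let $H_{n,m}$ be the matrix with entries $\mathcal H(\omega|\eta)$, with rows indexed by $\eta\in\Gamma_n$ and columns by $\omega\in\Gamma_m$. By \eqref{consistency}, $\mathbf P_nH_{n,m}=\mathbf P_m$. Define $A_m$ by $(L-\beta J)\mathbf P_m=\mathbf P_mA_m$. Apply $J$ and $L-\beta J$ to the identity $\mathbf P_{n+1}H_{n+1,m}=\mathbf P_m$. Using \eqref{matrix} and linear independence, we find
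\[
J_{n+1}H_{n+1,m}=H_{n+1,m}J_m,\qquad U_nH_{n+1,m}=H_{n,m}(I+A_m/\lambda_{n+1}).
\]
Fix $m$. For $n\ge m\vee l$, let $h_n$ be the row vector $\mathcal H(\cdot|Y_n)$ indexed by $\Gamma_m$. The two identities give
\[
\E[h_{n+1}\mid D,Y_l,\dots,Y_n]=h_n\,(I+A_m/\lambda_{n+1})\,e^{\beta(T_n-T_{n+1})J_m}.
\]
The conditional mean increments of $h_n$ are thus $O(\lambda_{n+1}^{-1}+T_n-T_{n+1})$, and the sum of their norms is bounded. Since $h_n$ is bounded, Doob's decomposition and martingale convergence show that $h_n$ converges almost surely.

Comparing sampling with and without replacement, each entry of $h_n-\mathbf P_m(Y_n/n)$ is at most $m^2/n$ in absolute value. So $F(Y_n/n)$ converges for every $F\in\A$. By compactness, $Y_n/n$ has an almost sure limit $Y_\infty$.

Now draw the initial configuration from $\mathbf P_l(x)$ on the event $D_t=l$. Then $Y_\infty$ has the law on the right of \eqref{mixture}. Let $r_n(t)$ be the law of $Y_n$ in the same construction with $D$ started at $n$. We have $r_1=1$, and conditioning on the first jump of $D$ gives
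\[
r_n(t)=e^{-\lambda_nt}\,\mathbf P_n(x)e^{t\beta J_n}+\int_0^t\lambda_ne^{-\lambda_ns}\,r_{n-1}(t-s)\,U_{n-1}e^{s\beta J_n}\,ds.
\]
By \eqref{matrix} and variation of constants, $\E_x[\mathbf P_n(X_t)]$ satisfies the same recursion. Hence $r_n(t)=\E_x[\mathbf P_n(X_t)]$, and in particular $r_n(t)H_{n,m}=r_m(t)$.

When $D$ starts from infinity, the strong Markov property shows that, given $T_n<t$ and the value of $T_n$, the partition $Y_n$ has law $r_n(t-T_n)$. Therefore
\[
\E[\mathbf P_m(Y_\infty)]=\lim_{n\to\infty}\E[h_n;\,T_n<t]=\lim_{n\to\infty}\E[r_m(t-T_n);\,T_n<t]=\E_x[\mathbf P_m(X_t)]
\]
for every $m$. This proves \eqref{mixture}.

Integrating \eqref{mixture} against $\mu(dx)$ gives
\[
\mu=\sum_{\omega\in\Gamma}d_{|\omega|}(t)\,\E_\mu[\vec P_\omega]\,\Pi_{t,\omega}.
\]
All the weights are positive, by Theorem \ref{thm:sampling} and because $d_l(t)>0$ for every $l$. So each $\Pi_{t,\omega}$ is absolutely continuous with respect to $\mu$, and the formula for the density follows. Finally, both $P(t,x,\cdot)$ and $\mu$ dominate $d_1(t)\Pi_{t,(1)}$, which gives the last bound.
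\end{proof}

When $\beta=0$, the sequence $Y_n$ is Pitman's urn started at $\omega$, so $\Pi_{t,\omega}$ is $\mathrm{PD}_{\alpha,\theta}$ conditioned on the sample $\omega$. Then \eqref{mixture} is Proposition 5.3 of \cite{GRSZ}. When $\beta<0$, Theorem \ref{thm:dual} still determines the transition function through its moments, but we have not obtained a mixture representation.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:action}}

For $\sigma=1$, $\beta=0$, $0\le\alpha<1$ and $\theta>-\alpha$, formula \eqref{LP} is Proposition 3.1 of \cite{P09}, in the form stated in \cite[Lemma 3.2]{GRSZ}. Both sides are linear in $(\sigma,\alpha,\theta,\beta)$, and their $\beta$ terms agree by definition. Hence \eqref{LP} holds for all real parameters.

Formula \eqref{JP} is the usual triangularity computation for the Jack operator \cite{S89}, which we include for completeness. The operator $J$ is a derivation that annihilates $\sum_ix_i$. On each $\Delta_k$ it can therefore be applied directly to the sum that defines $P_\eta$.

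For two variables $y,z$, let $J_{yz}=\frac{yz}{y-z}(\partial_y-\partial_z)$. Then $J_{yz}(yz)=-yz$ and $J_{yz}(y^a+z^a)=a\sum_{0<r<a}y^{a-r}z^r$. Factoring out $(yz)^q$, we get for $p\ge q\ge0$
\[
J_{yz}(y^pz^q+y^qz^p)=(p-q)\sum_{0<r<p-q}y^{p-r}z^{q+r}-q\,(y^pz^q+y^qz^p).
\]
Fix an unordered pair of variables. Terms of $P_\eta$ that contain neither variable contribute nothing. Group the other terms by the indices $i<j$ of the parts assigned to the two variables, with $j=d+1$ if only one of them is used. Exchanging the two variables pairs off the terms in each group, and the last identity applies with $p=\eta_i$ and $q=\eta_j$. Its right side is symmetric in $y$ and $z$, so its sum over unordered pairs of variables is half its sum over ordered pairs. This gives \eqref{JP}.

Taking $\eta=(1,\dots,1)$ gives $JQ_m=-\binom m2Q_m$, and then \eqref{LP} gives \eqref{LQ}.

For \eqref{BQ} we again work on $\Delta_k$. The matrix $x_i(\delta_{ij}-x_j)$ has zero row sums there, so $\B$ can be computed from the homogeneous polynomials $\eps_m$. By Euler's identity,
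\[
\B(\eps_m,\eps_n)=\sigma\sum_ix_i\,\partial_i\eps_m\,\partial_i\eps_n-\sigma mn\,\eps_m\eps_n.
\]
Let $E(z)=\prod_i(1+x_iz)=\sum_p\eps_pz^p$. Then
\begin{align*}
\sum_ix_i\,\partial_iE(y)\,\partial_iE(z)&=\frac{yz\,E(y)E(z)}{y-z}\sum_i\Big(\frac{x_iy}{1+x_iy}-\frac{x_iz}{1+x_iz}\Big)\\
&=\frac{yz}{y-z}\big(yE'(y)E(z)-zE'(z)E(y)\big)\\
&=\sum_{p>q\ge0}(p-q)\,\eps_p\eps_q\;yz\,\frac{y^pz^q-y^qz^p}{y-z}.
\end{align*}
The polynomial $yz(y^pz^q-y^qz^p)/(y-z)$ is the sum of the monomials $y^mz^n$ with $m+n=p+q+1$ and $m,n>q$. Extracting coefficients,
\[
\sum_ix_i\,\partial_i\eps_m\,\partial_i\eps_n=\sum_{0\le q<m\wedge n}(m+n-1-2q)\,\eps_{m+n-1-q}\,\eps_q.
\]
Multiply by $m!\,n!$ and use
\[
\frac{m!\,n!\,(m+n-1-2q)}{(m+n-1-q)!\,q!}=mn\,p_{m,n}(q),\qquad\sum_qp_{m,n}(q)=1.
\]
This gives \eqref{BQ}.\qed

\end{document}
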